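\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\eps}{\epsilon}

\title{Near-Optimal Deterministic Auctions in Polynomial Time:\\
Empirical Revenue Maximization with Endogenous Seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized truthful auctions for a digital good earn nearly the revenue $\OPT$ of the best single price once $\OPT$ is large relative to the highest bid $h$. For deterministic auctions that run in polynomial time, the best guarantee has been $\OPT/4-O(h)$, due to Aggarwal et al.\ (2005). We give a deterministic polynomial-time auction that earns $(1-\eps)\OPT-O(h\log^*n/\eps^4)$ on every profile of $n$ bids. One step echoes the argument of Deng et al.\ (2020) that empirical revenue maximization is insensitive to one input when near ties are unlikely. We replace the randomness this step needs by seeds computed from the other bidders' bids. The same seeds efficiently derandomize every anonymous auction whose offer distribution can be computed. Without a bound on running time, we show that the optimal guarantee is $(1-\eps)\OPT-\Theta(h/\eps)$ for deterministic and randomized auctions alike.
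\end{abstract}

\section{Introduction}

A seller with unlimited copies of a good faces $n\ge2$ bidders with bids $b_1,\dots,b_n\ge1$. If she must charge one price and can ignore incentives, her best choice is given by \emph{Empirical Revenue Maximization} (ERM).

\begin{definition}[ERM and the benchmark]
Let $S_p(b)$ be the number of bids that are at least $p$. ERM outputs a price $p$ that maximizes $p\,S_p(b)$. The maximum is denoted by $\OPT(b)$, and the highest bid by $h$.
\end{definition}

ERM is not truthful, because a bidder may lower the price by lowering her bid. The obvious repair is to offer each bidder the ERM price of the \emph{other} bids. This works well for i.i.d.\ values \cite{segal}, but it fails when two distant prices are nearly tied. Suppose that ten bidders bid $10$ and ninety bid $1$. Each high bidder is offered $1$ and each low bidder is offered $10$, so the seller earns $10$ instead of $100$. Goldberg et al.\ \cite{goldberg} showed that no deterministic auction that treats bidders symmetrically earns a constant fraction of the benchmark. They also showed that randomized auctions earn $(1-o(1))\OPT$ when $\OPT/h\to\infty$.

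Aggarwal et al.\ \cite{aggarwal} discovered that a deterministic auction can do well if it uses the bidders' names. They gave a general derandomization that takes exponential time and loses a factor of $4$ and an additive $O(h)$. They also gave one polynomial-time auction, with revenue $\OPT/4-O(h)$. Ben-Zwi, Newman and Wolfovitz \cite{bnw} removed the factor for integer bids, at an additive cost of $O(h\sqrt{n\ln(hn)})$ and without an efficient construction. Efficient and asymptotically optimal auctions were found for bids that take two values \cite{bn,bnw}. To our knowledge the general case has remained open:
\emph{can a deterministic truthful auction earn nearly $\OPT$ on every bid profile, in polynomial time?}

We show that it can. Below, $\log^*$ is the iterated logarithm.

\begin{theorem}[Main]\label{thm:main}
Let $0<\eps<1$.
\begin{itemize}
\item There is a deterministic truthful auction that earns at least
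\[(1-\eps)\OPT(b)-O\!\left(\frac{h\log^*n}{\eps^4}\right)\]
on every profile $b$. It runs in time polynomial in the input length and $1/\eps$, and it does not need to know $h$.
\item If the bids are known to lie in $[1,h]$ and running time is unrestricted, a deterministic truthful auction earns at least $(1-\eps)\OPT(b)-O(h/\eps)$. The term $h/\eps$ is optimal up to a constant, even for randomized auctions.
\end{itemize}
The constants in the $O$'s are absolute.
\end{theorem}

One step of our proof echoes the analysis of ERM by Deng et al.\ \cite{deng}. They observe that changing a few inputs can move the price far only if there is a near tie. To show that near ties are unlikely, they freeze almost all of the randomness and study one count of samples, which is spread over many values. We also rely on a spread-out count, with a random buffer added to the count at each price. In their work the spread comes from i.i.d.\ values. In ours neither the bids nor the auction may be random, so the spread has to be produced from the bids themselves.

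\begin{definition}[Endogenous seeds]
Agents $1,\dots,n$ have types in an arbitrary set. A \emph{seed rule} gives each agent $i$ a number $\sigma_i\in[0,1)$ that does not depend on her own type. The \emph{discrepancy} of $x_1,\dots,x_k\in[0,1)$ is
\[\sup_J\Big|\,\#\{j:x_j\in J\}-k|J|\,\Big|,\]
where $J$ ranges over the intervals in $[0,1)$.
\end{definition}

\begin{theorem}[Seeds]\label{thm:seeds}
There are an integer $L=O(\log^*n)$ and a deterministic polynomial-time seed rule with the following property. On every profile, if exactly $k$ agents have some type, then their seeds have discrepancy at most $8k^{3/4}L^{1/4}$.
\end{theorem}

The bound does not depend on the number of types, and it holds for all types at once. Section~\ref{sec:overview} outlines the proof.

\paragraph{Derandomizing anonymous auctions.}
Our main application uses each seed in place of the random number that selects a bidder's offer (Section~\ref{sec:auction}). This derandomizes any anonymous auction with a lower-order loss. Applying it to ERM with buffers gives the first part of Theorem~\ref{thm:main}.

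\paragraph{General preferences and hat guessing.}
The seeds make no use of an order on types, so they also apply to multi-dimensional preferences. In particular, they give an efficient approximate solution to the many-color hat puzzle behind the derandomization of \cite{aggarwal} (Section~\ref{sec:general}).

\paragraph{Additional related works.}
The sensitivity of ERM to a single bid was studied by Lavi et al.\ \cite{lavi} and Yao \cite{yao} before \cite{deng}. Randomized auctions for digital goods are well understood; see \cite{goldberg,balcan,chen}.

Several of our tools are borrowed. Memoryless perturbations are due to Kalai and Vempala \cite{kv}, and Blum and Hartline \cite{bh} applied them on a geometric price grid. Our markers come from the deterministic coin tossing of Cole and Vishkin \cite{cv}, iterated as in locally consistent parsing \cite{sv}. Stretching a counter to fit between distant markers is a familiar device from tower constructions in ergodic theory. Checksums that react to the position of a deleted symbol go back to deletion codes \cite{lev}, and checksums of the other players' hats are standard in hat puzzles. Our inefficient derandomization applies the rounding method of Beck and Fiala \cite{bf}; see also \cite{karp}.

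\section{Main Application: Digital Goods Auctions}\label{sec:auction}

\subsection{The Model}

A \emph{deterministic auction} offers each bidder $i$ a price that depends only on $i$ and $b_{-i}$. The price $\infty$ means that no offer is made. She buys if her bid is at least the price, so truthful bidding is a dominant strategy. A \emph{randomized auction} draws each offer from a distribution that depends only on $i$ and $b_{-i}$. It is \emph{anonymous} if this distribution depends only on the multiset of the other bids. We write $\Rev_A(b)$ for the expected revenue of an auction $A$.

\noindent{\bf The price grid.}
For $0<\eps\le1$, let $G=\{(1+\eps)^j:j=0,1,\dots\}$. Let $\tilde b$ be $b$ with each bid rounded down to $G$. Then $\OPT(\tilde b)\ge(1-\eps)\OPT(b)$, and a price in $G$ is accepted by $b_i$ exactly when it is accepted by $\tilde b_i$. An auction \emph{on $G$} takes bids in $G$ and makes offers from a finite subset of $G\cup\{\infty\}$.

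\subsection{Derandomization and Revenue Optimality}

Let $A$ be an anonymous randomized auction on $G$. Its \emph{seeded version} treats bidder $i$ as follows.
\begin{itemize}
\item Round the other bids down to $G$. Using the rounded bids as types, compute the seed $\sigma_i$ of Theorem~\ref{thm:seeds}.
\item Compute the distribution of the offer that $A$ makes on $\tilde b_{-i}$. Split $[0,1)$ into consecutive intervals, one for each offer in increasing order, with lengths equal to the probabilities.
\item Make the offer whose interval contains $\sigma_i$.
\end{itemize}
None of these steps reads $b_i$, so the seeded version is deterministic and truthful. It runs in polynomial time whenever the offer distribution of $A$ can be computed in polynomial time.

\begin{theorem}\label{thm:derand}
The seeded version $D$ of any anonymous randomized auction $A$ on $G$ satisfies, for every $b$,
\[\Rev_D(b)\ \ge\ \Rev_A(\tilde b)-104\,\OPT(b)^{3/4}\left(\frac{hL}{\eps}\right)^{1/4}.\]
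\end{theorem}

The proof is in Appendix~\ref{app:derand}. We apply the theorem to the following auction, in which $1/\eps\ge2$ is an integer.

\begin{definition}[Buffered ERM]
Let $y$ be the multiset of the other bids. Let $G(y)$ be the set of grid prices that are at most $\max y$, and let $B=|G(y)|/\eps^2$. For each $p\in G(y)$, independently draw a \emph{buffer} $\xi_p$ with
\[\Pr[\xi_p=t]=\eps(1-\eps)^t,\qquad t=0,1,\dots.\]
If some buffer exceeds $B$, make no offer. Otherwise offer the price $p\in G(y)$ that maximizes $p\,(S_p(y)+\xi_p)$, breaking ties toward the lower price.
\end{definition}

Removing a bidder costs the winning price one buyer, and one more unit in its buffer restores the loss. Since the buffer is spread out, this shift changes probabilities very little. This is the step that echoes \cite{deng}.

\begin{lemma}\label{lem:buffer}
Buffered ERM is anonymous, and its offer distribution can be computed exactly in time polynomial in the input length and $1/\eps$. On every profile $b\in G^n$ it earns at least $(1-2\eps)\OPT(b)-3h/\eps^2$.
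\end{lemma}

The proof is in Appendix~\ref{app:buffer}.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Let $D$ be the seeded version of buffered ERM. The inequality $x^{3/4}y^{1/4}\le x+y$ gives
\[104\,\OPT(b)^{3/4}(hL/\eps)^{1/4}\le\eps\,\OPT(b)+104^4\,hL/\eps^4.\]
By Theorem~\ref{thm:derand} and Lemma~\ref{lem:buffer},
\[\Rev_D(b)\ge(1-4\eps)\OPT(b)-3h/\eps^2-104^4\,hL/\eps^4.\]
Run this auction with $1/\lceil4/\eps\rceil$ in place of $\eps$.
\end{proof}

\subsection{Multi-Unit Extension}

With only $2\le\ell<n$ copies, we use the standard reduction of \cite{goldberg}. Rank the bidders by bid, breaking ties by name. Compute the offer to bidder $i$ from her $\ell-1$ highest competitors, who keep their names. Serve her if she is among the top $\ell$ and her bid meets the offer. She pays the larger of the offer and her $\ell$-th highest competing bid.

This auction is truthful and feasible, and it earns at least what $D$ earns on the top $\ell$ bids. The seed rule works for any set of agents with names in $[n]=\{1,\dots,n\}$. Hence the first part of Theorem~\ref{thm:main} holds with $\OPT$ replaced by the best revenue from selling at most $\ell$ copies at one price.

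\section{A Second Application: General Preferences}\label{sec:general}

Now let the agents have arbitrary types, and let there be $s$ \emph{options}. An anonymous rule gives each agent a random option, whose distribution depends only on the multiset of the other types. On a given profile, all $n_c$ agents of type $c$ see the same multiset and so face the same distribution $\pi_c$.

\begin{theorem}\label{thm:general}
Every anonymous rule has a deterministic version in which no agent's option depends on her own type. On every profile, for every type $c$ and option $o$, the number of agents of type $c$ who receive $o$ differs from $n_c\pi_c(o)$ by at most $8n_c^{3/4}L^{1/4}$. The deterministic version needs one evaluation of the distribution per agent, plus polynomial time.
\end{theorem}

\begin{proof}
Represent the distribution by a partition of $[0,1)$ into $s$ intervals, and let the seed select an interval. Agents of the same type use the same partition, so Theorem~\ref{thm:seeds} applies to each interval.
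\end{proof}

If the options are menus of goods in unlimited supply, and each agent gets her favorite entry of her menu, the deterministic mechanism is truthful. With $T$ types and payments in $[0,h]$, concavity bounds its revenue loss by $8sh(TL)^{1/4}n^{3/4}$.

In the hat puzzle, each player sees all hats except her own and guesses her color among $s$ colors. The goal is that about a $1/s$ fraction of the players \emph{of each color} guess correctly. The flow construction of \cite{aggarwal} has constant error and takes exponential time. Theorem~\ref{thm:general}, applied to a uniform guess, gives at least $n_c/s-8n_c^{3/4}L^{1/4}$ correct guesses in each color $c$ in polynomial time.

\section{More Discussions on Derandomization}

\subsection{Overview of the Proof of Theorem~\ref{thm:seeds}}\label{sec:overview}

We construct a function $U$ from sets of names to the circle $\mathbb R/\mathbb Z$. For every set $M$, the values $U(M\setminus\{i\})$ with $i\in M$ are nearly uniform. An agent's seed is the sum, over all types, of $U$ applied to the other agents of that type. For the agents of one type, the terms of all other types add up to a common rotation. So different types do not interfere.

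To define $U$, list $M$ in increasing order. Deleting an element shifts everything after it by one position. We build a \emph{clock} that reads a short window of the list and advances by almost exactly $1/q$ whenever the window slides by one position. We place clocks at $q-1$ equally spaced positions and let $U$ be the sum of their readings. A deletion advances the clocks to its right and leaves those to its left unchanged. As the deleted element moves through $M$, the value of $U$ therefore goes once around the circle in $q$ nearly equal steps. Details are in Appendix~\ref{app:seeds}.

\subsection{The Optimal Additive Loss and a Lower Bound}

If running time is unrestricted, anonymity is not needed and the loss is smaller.

\begin{theorem}\label{thm:round}
Let $0<\eps\le1$ and $G_h=G\cap[1,h]$. For every randomized auction $A$ with bids in $G_h$ and offers in $G_h\cup\{\infty\}$, there is a deterministic auction $D$ with the same sets of bids and offers such that
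\[|\Rev_D(b)-\Rev_A(b)|\le4h/\eps\qquad\text{for all }b\in G_h^n.\]
\end{theorem}

Applying this to the random sampling auction of \cite{goldberg} gives the upper bound in the second part of Theorem~\ref{thm:main}. The matching lower bound is a version of the two-value argument of \cite{bn}.

\begin{theorem}\label{thm:lower}
Let $h\ge2$, $0<\eps\le1/8$ and $n=\lfloor1/(8\eps)\rfloor^2$. If a randomized auction earns at least $(1-\eps)\OPT(b)-\beta$ on every $b\in[1,h]^n$, then $\beta\ge h/(256\eps)$.
\end{theorem}

These proofs are in Appendix~\ref{app:optimal}.

\subsection{Remaining Gaps}

The additive term of our efficient auction exceeds the optimal one by a factor $O(\log^*n/\eps^3)$, and we do not know whether this is necessary. In particular, when $\OPT=O(h\log^*n)$, our efficient auction does not improve on that of \cite{aggarwal}. Also, Theorem~\ref{thm:derand} requires an anonymous auction whose offer distribution can be computed. We do not give an efficient derandomization of auctions that are asymmetric or that are available only through a sampler.

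\section*{Broader Impact}

The results are theoretical. A deterministic auction can be audited without trusting the seller's coins. On the other hand, our auctions may offer different prices to equal bids, depending on the bidders' names. By \cite{goldberg}, some asymmetry is unavoidable.

\appendix

\section{Useful Facts}

\subsection{Local Symmetry Breaking}

Consider a two-way infinite sequence $(a_x)_{x\in\mathbb Z}$ of names in $[n]$. A \emph{rule of radius $\rho$} assigns a value to each position $x$ by applying one fixed function to $(a_{x-\rho},\dots,a_{x+\rho})$. A set of positions \emph{has gaps in $I$} if it is unbounded in both directions and the distance between any two consecutive members lies in $I$.

\begin{lemma}[Cole and Vishkin \cite{cv}]\label{lem:cv}
There is a rule of radius $t=O(\log^*n)$, computable in time polynomial in $\log n$, that selects a set of positions with gaps in $\{2,3\}$ in every sequence whose neighboring entries differ.
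\end{lemma}

The rule repeatedly replaces each name by the position and value of the first bit in which it differs from its successor. This yields a proper coloring with constantly many colors, from which a maximal independent set is selected color by color. Throughout, we set $L=4t+16$.

\subsection{Counting Bids}

For an integer $j\ge0$, let $N_j$ be the number of bids above $h/2^{j+1}$. By the definition of $\OPT$,
\begin{equation}\label{eq:count}
N_j\le2^{j+1}\,\OPT(b)/h.
\end{equation}
Since $\log_2(1+\eps)\ge\eps$ for $0<\eps\le1$, every interval $(x,2x]$ contains at most $1+1/\eps\le2/\eps$ points of $G$.

\section{Main Proof: Seeds with Low Discrepancy}\label{app:seeds}

\subsection{Proof of Theorem~\ref{thm:seeds}}

We identify $[0,1)$ with the circle $\mathbb R/\mathbb Z$. The theorem rests on the following lemma.

\begin{lemma}[Main Lemma]\label{lem:main}
There is a polynomial-time function $U$ from subsets of $[n]$ to $\mathbb R/\mathbb Z$, with $U(\emptyset)=0$, such that for every set $M$ of size $k\ge1$ and every arc $J$,
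\[\Big|\,\#\{i\in M:U(M\setminus\{i\})\in J\}-k|J|\,\Big|\le8k^{3/4}L^{1/4}.\]
\end{lemma}

Let $M_c$ be the set of agents of type $c$, and define
\[\sigma_i=\sum_cU(M_c\setminus\{i\})\pmod1.\]
Each set $M_c\setminus\{i\}$ is determined by the types of the agents other than $i$, so this is a seed rule. At most $n-1$ of the terms are nonzero. For $i\in M_c$,
\[\sigma_i=U(M_c\setminus\{i\})+\sum_{c'\ne c}U(M_{c'}).\]
The last sum is the same for all $i\in M_c$. Rotations map arcs to arcs of the same length, so Lemma~\ref{lem:main} gives the theorem. \qed

\subsection{Proof of the Main Lemma (Lemma~\ref{lem:main})}

We use the following clock, which is constructed in Appendix~\ref{app:clock}.

\begin{lemma}[Clock]\label{lem:clock}
Let $q\ge2$ be an integer and $w=2q^2L+1$. There is a function $\varphi_q$ from $w$-tuples of distinct names to $\mathbb R/\mathbb Z$, computable in time polynomial in $w$ and $\log n$, with the following property. For all distinct names $a_1,\dots,a_{w+1}$,
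\[\varphi_q(a_2,\dots,a_{w+1})-\varphi_q(a_1,\dots,a_w)\equiv d\pmod1
\quad\text{for some }d\in\left[\frac1q-\frac1{q^2},\ \frac1q\right].\]
\end{lemma}

\noindent{\bf Definition of $U$.}
Given a set of size $m$, let $q=\lfloor(m/(3L))^{1/4}\rfloor$. If $q\le1$, the value of $U$ is $0$. Otherwise let $w=2q^2L+1$ and $\Lambda=\lfloor m/q\rfloor$, so that $\Lambda\ge3q^3L>w$. List the set in increasing order. For $j=1,\dots,q-1$, \emph{window $j$} consists of the entries in positions $j\Lambda-w+1,\dots,j\Lambda$. The value of $U$ is the sum of $\varphi_q$ over these windows.

\medskip
\noindent{\bf The effect of a deletion.}
Let $M=\{a_1<\dots<a_k\}$. Every set $M\setminus\{a_r\}$ has size $m=k-1$, so all of them use the same $q$, $w$ and $\Lambda$. If $q\le1$, then $k\le48L$, and the error is at most $k\le3k^{3/4}L^{1/4}$. Assume from now on that $q\ge2$.

In $M\setminus\{a_r\}$, position $x$ holds $a_x$ if $x<r$ and $a_{x+1}$ if $x\ge r$. Hence window $j$ equals
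\[
\begin{cases}
(a_{j\Lambda-w+1},\dots,a_{j\Lambda})&\text{if }r>j\Lambda,\\
(a_{j\Lambda-w+2},\dots,a_{j\Lambda+1})&\text{if }r\le j\Lambda-w.
\end{cases}
\]
By Lemma~\ref{lem:clock}, the second tuple has a reading that exceeds that of the first, modulo $1$, by some $d_j\in[1/q-1/q^2,\,1/q]$. Let $z$ be the sum over $j$ of the readings of the first tuples. Neither $z$ nor the $d_j$ depend on $r$.

For $j=1,\dots,q$, let \emph{block $j$} be the set of indices $r$ with $(j-1)\Lambda<r\le j\Lambda-w$. For $r$ in block $j$, the windows before $j$ are in the first case and all remaining windows are in the second. Therefore
\[U(M\setminus\{a_r\})\equiv z+\sum_{j'=j}^{q-1}d_{j'}=z+\frac{q-j}{q}-e_j,
\qquad0\le e_j\le\frac{q-j}{q^2}<\frac1q.\]
So all indices in block $j$ give the same value, and it lies in the arc
\[z+\left(\frac{q-j-1}{q},\ \frac{q-j}{q}\right].\]
These $q$ arcs partition the circle.

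\medskip
\noindent{\bf Counting.}
An arc $J$ contains at least $q|J|-2$ of the $q$ arcs and meets at most $q|J|+2$ of them. Each block has $\Lambda-w$ indices, so the indices inside blocks contribute an error of at most $2(\Lambda-w)\le2k/q$. The number of other indices is
\[k-q(\Lambda-w)\le q+qw\le3q^3L\le k/q.\]
Here we used $k-q\Lambda\le q$, $w+1\le3q^2L$ and $3q^4L\le m$. The total error is thus at most $3k/q$.

Finally, $3L(q+1)^4\ge m+1=k$, so $q\ge\frac12(k/(3L))^{1/4}$. Hence
\[3k/q\le6\cdot3^{1/4}\,k^{3/4}L^{1/4}\le8k^{3/4}L^{1/4}.\]
The readings constructed below are rationals with denominators less than $4q^2$. So $U$, and hence every seed, can be computed exactly in polynomial time. \qed

\subsection{Proof of Lemma~\ref{lem:clock}}\label{app:clock}

\begin{claim}\label{claim:markers}
Let $W$ be a power of two. There is a rule of radius at most $(2t+6)W$ that marks a set of positions with gaps in $[W,2W)$ in every sequence in which any $2W$ consecutive entries are distinct.
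\end{claim}

\begin{proof}
For $W=1$, mark every position. Suppose the rule for $W$ is given, and call its marks \emph{old}. Consecutive old marks carry different names. Apply Lemma~\ref{lem:cv} to the sequence of these names. The selected marks have gaps in $[2W,6W)$.

Keep the selected marks and discard the other old marks. In each gap of length $g\ge4W$, add a mark at distance $\lfloor g/2\rfloor$ from the left end. Both new gaps lie in $[2W,3W]$, so all gaps now lie in $[2W,4W)$.

Whether a position is now marked is determined by the selected marks within distance $6W$. Whether an old mark is selected is determined by the $t$ old marks on either side of it, and these lie within distance $2Wt$. The radius therefore grows by at most $(2t+6)W$, to at most $(2t+6)\cdot2W$.
\end{proof}

Let $W$ be the power of two with $q^2\le W<2q^2$, and mark positions by Claim~\ref{claim:markers}. For a position $x$, let $x_0\le x<x_1$ be the consecutive marks around it, and let $g=x_1-x_0$. Define the \emph{reading} at $x$ to be
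\[(x-x_0)\,\frac{\lfloor g/q\rfloor}{g}\pmod1.\]
From $x$ to $x+1$ the reading advances by $\lfloor g/q\rfloor/g$ modulo $1$. This also holds when $x+1=x_1$, because the formula then gives the integer $\lfloor g/q\rfloor$ and the reading at a mark is $0$. Since $g\ge q^2$,
\[\frac1q-\frac1{q^2}\le\frac1q-\frac1g\le\frac{\lfloor g/q\rfloor}{g}\le\frac1q.\]

The reading is a rule of radius at most $(2t+6)W+2W\le q^2L$. It is therefore a function of the $w=2q^2L+1$ names centered at $x$, and we call this function $\varphi_q$. It is defined on every $w$-tuple of distinct names, because $w\ge2W$ and so the periodic extension of the tuple satisfies the hypothesis of Claim~\ref{claim:markers}.

Given distinct $a_1,\dots,a_{w+1}$, extend them periodically. The two values of $\varphi_q$ in the lemma are then the readings at two consecutive positions, which proves the stated property. To compute $\varphi_q$, carry out the $\log_2W$ rounds of marking inside the window. \qed

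\section{Missing Proofs from Section~\ref{sec:auction}}

\subsection{Proof of Theorem~\ref{thm:derand}}\label{app:derand}

Fix $c\in G$, and let $M_c$ be the set of the $n_c$ bidders whose rounded bid is $c$. They all see the same multiset of other rounded bids, so they use the same partition of $[0,1)$. Let $f(\sigma)\in[0,c]$ be the payment of such a bidder when her seed is $\sigma$. Her expected payment in $A$ on $\tilde b$ is $\int_0^1f(\sigma)\,d\sigma$.

The function $f$ is nondecreasing as long as the offer is at most $c$, and it is zero afterwards. Hence $\{\sigma:f(\sigma)>y\}$ is an interval for each $y\ge0$. By Theorem~\ref{thm:seeds},
\[\sum_{i\in M_c}f(\sigma_i)=\int_0^c\#\{i\in M_c:f(\sigma_i)>y\}\,dy
\ \ge\ n_c\int_0^1f(\sigma)\,d\sigma-8c\,n_c^{3/4}L^{1/4}.\]

It remains to sum the errors. At most $2/\eps$ grid points $c$ lie in $(h/2^{j+1},h/2^j]$, and their counts $n_c$ sum to at most $N_j$. By concavity and \eqref{eq:count},
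\begin{align*}
\sum_cc\,n_c^{3/4}
&\le\sum_{j\ge0}\frac h{2^j}\left(\frac2\eps\right)^{1/4}\left(\frac{2^{j+1}\OPT(b)}h\right)^{3/4}\\
&=2\left(\frac h\eps\right)^{1/4}\OPT(b)^{3/4}\sum_{j\ge0}2^{-j/4}
\ \le\ 13\left(\frac h\eps\right)^{1/4}\OPT(b)^{3/4}.
\end{align*}
Multiplying by $8L^{1/4}$ proves the theorem. \qed

\subsection{Proof of Lemma~\ref{lem:buffer}}\label{app:buffer}

Anonymity is clear from the definition.

\medskip
\noindent{\bf Revenue.}
Fix a highest bidder $i_0$. For every $i\ne i_0$ we have $G(b_{-i})=G(b)$, so these bidders share the same price set, of size $K$ say, and the same $B=K/\eps^2$.

Let $\hat p(\xi)$ maximize $p\,(S_p(b)+\xi_p)$ on the \emph{full} profile, with the same tie-breaking rule. Let $\mathcal E$ be the event that all buffers are at most $B-1$. Then
\[\Pr[\overline{\mathcal E}]\le K(1-\eps)^B\le Ke^{-K/\eps}\le\eps.\]

Fix $i\ne i_0$ and a grid price $p\le b_i$. Take a buffer vector $\xi\in\mathcal E$ with $\hat p(\xi)=p$, and let $\xi'$ be obtained by adding $1$ to $\xi_p$. No coordinate of $\xi'$ exceeds $B$. When we pass from $(b,\xi)$ to $(b_{-i},\xi')$, the objective at $p$ is unchanged, and the objective at every other price does not increase. So bidder $i$ is offered $p$ under $\xi'$.

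The map $\xi\mapsto\xi'$ is injective and multiplies probabilities by $1-\eps$. Thus
\[\Pr[i\text{ is offered }p]\ge(1-\eps)\Pr[\hat p=p,\ \mathcal E].\]
Multiply by $p$ and sum over all $i\ne i_0$ and $p\le b_i$. The expected revenue is at least
\[(1-\eps)\,\E\big[\hat p\,(S_{\hat p}(b)-1)\,\mathbf 1_{\mathcal E}\big].\]

The benchmark $\OPT(b)$ is attained at a price in $G(b)$. By the optimality of $\hat p$,
\[\hat p\,(S_{\hat p}(b)-1)\ge\OPT(b)-h-\sum_{p\in G(b)}p\,\xi_p.\]
We have $\sum_{p\in G(b)}p\le2h/\eps$ and $\E[\xi_p]\le1/\eps$. So the revenue is at least
\[(1-\eps)^2\OPT(b)-h-2h/\eps^2\ge(1-2\eps)\OPT(b)-3h/\eps^2.\]

\noindent{\bf Computation.}
On any input $y$ there are $O(1+(\log h)/\eps)$ prices. To find the probability that $p$ is offered, sum over the $B+1$ admissible values of $\xi_p$. Given $\xi_p$, every other price $p'$ must have a buffer of at most $B$ and must lose to $p$. These events are independent. Each has probability $1-(1-\eps)^u$ for an integer $0\le u\le B+1$ that is found by comparing the two objectives. All numbers involved are rationals of polynomial length. \qed

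\section{The Optimal Additive Loss}\label{app:optimal}

\subsection{Proof of Theorem~\ref{thm:round}}

For each pair $(i,b_{-i})$ and each $p\in G_h\cup\{\infty\}$, let $x_{i,b_{-i},p}$ be the probability that $A$ offers $p$. The variables of each pair sum to $1$. The revenue on $b$ is the linear form
\[R_b(x)=\sum_i\sum_{p\le b_i}p\,x_{i,b_{-i},p}.\]
A variable with $p=\infty$ occurs in no form. A variable with finite $p$ occurs with coefficient $p$ in one form for each grid value $b_i\in[p,h]$. So its coefficients sum to at most
\[p+\frac{p\ln(h/p)}{\ln(1+\eps)}\le h+\frac{h}{e\,\eps\ln2}\le\frac{2h}\eps.\]

Call a variable \emph{fractional} if it lies in $(0,1)$. Call a profile $b$ \emph{heavy} if the coefficients of the fractional variables in $R_b$ sum to more than $4h/\eps$. Suppose there are $F>0$ fractional variables. Then fewer than $F/2$ profiles are heavy. A pair $(i,b_{-i})$ that has a fractional variable has at least two, so there are at most $F/2$ such pairs.

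We now require that the sum for each such pair, and $R_b$ for each heavy $b$, stay unchanged. These are fewer than $F$ homogeneous linear conditions on a change of the $F$ fractional variables, so they have a nonzero solution. Move along it until some fractional variable reaches $0$ or $1$, and repeat. The process ends with an integral vector, which describes a deterministic auction.

Integral variables never move again, so a profile that stops being heavy never becomes heavy again. The value $R_b$ is constant while $b$ is heavy. Afterwards each remaining fractional variable changes by at most $1$, so $R_b$ changes by at most $4h/\eps$. \qed

\subsection{Proof of the Upper Bound in the Second Part of Theorem~\ref{thm:main}}

The random sampling auction $A$ of \cite{goldberg} splits the bidders into two groups by fair coins and offers each group the ERM price of the other. An empty group produces no offer. We include the standard analysis in the form we need.

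Let $R_1(p)$ and $R_2(p)$ be the revenues of price $p$ in the two groups, and let $X=\sup_p|R_1(p)-R_2(p)|$. Let $p^*$ attain $\OPT(b)$. The price chosen by group 1 earns at least $R_1(p^*)-X$ in group 2, and symmetrically for the other group. Hence $\Rev_A(b)\ge\OPT(b)-2\,\E[X]$.

For $p\in(h/2^{j+1},h/2^j]$, the quantity $(R_1(p)-R_2(p))/p$ is the position of one simple random walk after at most $N_j$ steps. By Doob's $L^2$ maximal inequality and \eqref{eq:count},
\[\E[X]\le\sum_{j\ge0}\frac h{2^j}\cdot2\sqrt{N_j}\le10\sqrt{h\,\OPT(b)}.\]
This argument needs only that $h$ is an upper bound on the bids. Therefore
\[\Rev_A(b)\ge\OPT(b)-20\sqrt{h\,\OPT(b)}\ge(1-\eps)\OPT(b)-100h/\eps.\]

On grid profiles, $A$ offers only grid prices. Apply Theorem~\ref{thm:round} and run the resulting deterministic auction on $\tilde b$. It earns at least $(1-2\eps)\OPT(b)-104h/\eps$. Replace $\eps$ by $\eps/2$. \qed

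\subsection{Proof of Theorem~\ref{thm:lower}}

Let each bid be $h/2$ or $h$, independently and with equal probability. An offer that is independent of a bidder's bid earns at most $h/2$ from her in expectation. So the expected revenue of any auction is at most $nh/2$.

Let $Y$ be the number of high bids minus the number of low bids. Then $\OPT=nh/2+(h/2)\max\{Y,0\}$. By H\"older's inequality,
\[\E|Y|\ge\frac{(\E Y^2)^{3/2}}{(\E Y^4)^{1/2}}\ge\sqrt{n/3}.\]
Since $Y$ is symmetric, $\E[\OPT]\ge nh/2+h\sqrt n/7$. Taking expectations in the assumed guarantee gives
\[\beta\ge(1-\eps)\left(\frac{nh}2+\frac{h\sqrt n}7\right)-\frac{nh}2
\ge h\sqrt n\left(\frac18-\frac{\eps\sqrt n}2\right).\]
Our choice of $n$ satisfies $1/(16\eps)\le\sqrt n\le1/(8\eps)$. Hence $\beta\ge h\sqrt n/16\ge h/(256\eps)$. \qed

\end{document}
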